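# A MARTINGALE PROOF OF THE LOCAL RADEMACHER BOUND

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the error bound of Bartlett, Bousquet and Mendelson in terms of local Rademacher averages. No concentration theorem is assumed. The required form of Talagrand's inequality comes from one supermartingale, in which the observations not yet revealed are multiplied by a constant larger than 1. We obtain the published constants, with small amendments at extreme parameter values where the published statement is false. The same device gives the data-dependent bound.

**1. Introduction.** A learning algorithm can converge faster than $1/\sqrt n$ when functions with small expectation also have small variance. The standard quantitative form of this principle is Theorem 3.3 of Bartlett, Bousquet and Mendelson [1]. It compares true and empirical means uniformly over a class, up to a remainder given by the fixed point of the local Rademacher averages. Most of its difficulty lies in a result that is quoted rather than proved there, namely Talagrand's inequality for empirical processes [16]. Our aim is to remove that difficulty.

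We fix notation before discussing earlier proofs. Let $X_1,\dots,X_n$ be independent with law $P$ on $\mathcal X$, and let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of the sample. Write $Pf=\mathbb Ef(X_1)$ and
$$P_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad R_nf=\frac1n\sum_{i=1}^n\sigma_if(X_i),\qquad R_n\mathcal F=\sup_{f\in\mathcal F}R_nf .$$
Expectation over the signs alone is denoted by $\mathbb E_\sigma$, and $\mathrm{star}(\mathcal F,0)=\{\alpha f:f\in\mathcal F,\ 0\le\alpha\le1\}$. As in [1], all suprema that occur are assumed measurable, which is automatic for countable classes.

The proof in [1] follows Massart [10] and Mendelson [12]. It reweights the class, cuts it into shells and applies Bousquet's version [3] of Talagrand's inequality. That version rests on Ledoux's entropy method [5]: one tensorizes entropy, derives a modified logarithmic Sobolev inequality and integrates a differential inequality for the Laplace transform. Ledoux [6] gives a streamlined account of the method, without sharp constants. Recent treatments of localization, such as van der Laan's [17] and Yang's for sampling without replacement [18], still depend on these tools.

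Other routes to concentration are known. Panchenko [13] uses symmetrization, but starts from Talagrand's inequality on the discrete cube. Samson [15] obtains deviation bounds for suprema from general infimum-convolution inequalities for product measures, in the tradition of Maurey [11] and Marton [9]. This last line of work is the closest in spirit to ours.

Kanade, Rebeschini and Vaškevičius [4] avoid Talagrand's inequality by using the offset complexities of Liang, Rakhlin and Sridharan [8]. However, they rely on an exponential Efron–Stein inequality, which again comes from the entropy method. Their result is also a different one, an excess risk bound under a condition on the estimator.

Here the concentration step (Theorem 2.1) takes one identity, one second-order Taylor bound and the tower property. The inequality is of a known type; the contribution is its proof, which we have not found in the literature. The localization step keeps the reweighting idea of [1, 10, 12], with an explicit radius and one integral in place of the shells. The resulting proof of the main theorem uses nothing beyond Fubini's theorem and the inequalities of Jensen and Markov.

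Section 2 proves the concentration inequality and Section 3 the main theorem. Section 4, which is not needed for that proof, derives the data-dependent version. The Appendix shows that the published statement has to be amended.

**2. Preliminary results.** In this section $\mathcal G$ is a nonempty class of functions, each with variance at most $v$ and with range in an interval of length $\delta$. Put
$$Z=\sup_{g\in\mathcal G}(P_ng-Pg).$$
Passing to $-\mathcal G$ shows that everything below also holds for $\sup_g(Pg-P_ng)$.

THEOREM 2.1. *Let $\theta,x>0$ and $\kappa=e^{\theta\delta}$. With probability at least $1-e^{-x}$,*
$$Z\le\kappa\Big(\mathbb EZ+\frac{\theta v}2\Big)+\frac x{\theta n}.\tag{2.1}$$

PROOF. Replacing each $g$ by $\theta(g-Pg)$, we may assume that $\theta=1$ and $Pg=0$. Define
$$M_k=\mathbb E\Big[\sup_{g}\Big(\sum_{i\le k}g(X_i)+\kappa\sum_{i>k}g(X_i)\Big)\,\Big|\,X_1,\dots,X_k\Big],$$
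so that $M_0=\kappa n\mathbb EZ$ and $M_n=nZ$. It suffices to show that
$$\mathbb E[e^{M_k}\mid X_1,\dots,X_{k-1}]\le e^{M_{k-1}+\kappa v/2}.\tag{2.2}$$
Indeed, (2.2) gives $\mathbb Ee^{M_n}\le e^{M_0+n\kappa v/2}$, and Markov's inequality then gives (2.1).

Fix $X_1,\dots,X_{k-1}$, and let $\mathbb E'$ denote expectation over $X_{k+1},\dots,X_n$. Set $c_g=\sum_{i<k}g(X_i)+\kappa\sum_{i>k}g(X_i)$ and, for $y\in\mathcal X$,
$$U(y)=\mathbb E'\sup_g\big(c_g+g(y)\big),\qquad V(y)=\mathbb E'\sup_g\big(c_g+\kappa g(y)\big).$$
Then $M_k=U(X_k)$ and $M_{k-1}=PV$. Any two values of $U$ differ by at most $\delta$, so the density $q=e^U/Pe^U$ satisfies $0<q\le\kappa$.

Since $Pq=1$ and $Pg=0$, we have for every $g$ and $y$ the identity
$$c_g+g(y)=\frac1\kappa\big(c_g+\kappa g(y)\big)+P\Big[\Big(1-\frac q\kappa\Big)(c_g+\kappa g)\Big]+P[(q-1)g].\tag{2.3}$$
Put $\chi=P(q-1)^2/(2\kappa)$. The last term of (2.3) is at most $\chi+\kappa v/2$, because $(q-1)g\le(q-1)^2/(2\kappa)+\kappa g^2/2$. The weights $1/\kappa$ and $1-q/\kappa$ are nonnegative, so taking the supremum over $g$ and then $\mathbb E'$ yields
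$$U(y)\le\frac{V(y)}\kappa+PV-\frac{P[qV]}\kappa+\chi+\frac{\kappa v}2 .$$
Integrate this against $q(y)\,dP(y)$. The first and third terms cancel, which leaves
$$P[qU]\le PV+\chi+\frac{\kappa v}2 .$$
On $(0,\kappa]$ the second derivative of $t\log t$ is at least $1/\kappa$. Hence $t\log t\ge(t-1)+(t-1)^2/(2\kappa)$ there, and
$$P[qU]=\log Pe^U+P[q\log q]\ge\log Pe^U+\chi .$$
The last two displays give $\log Pe^U\le PV+\kappa v/2$, which is (2.2). □

One can read (2.3) as a coupling of $qP$ with $P$ that keeps the point in place with probability $1/\kappa$. Couplings that keep a coordinate in place, paid for by relative entropy, go back to Marton [9]. Potentials with a rescaled random future appear in online learning [14]. In (2.3), the dilation by $\kappa$ exactly compensates for the probability $1/\kappa$, and this is why only the true variance enters.

Little is lost in the constants. Taking $1/\theta=\delta+L$, using $\kappa\le1/(1-\theta\delta)$ and optimizing over $L>0$ turns (2.1) into
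$$Z\le\mathbb EZ+\sqrt{\frac{2(v+2\delta\,\mathbb EZ)x}n}+\frac{\delta x}n .$$
This is the form of Bousquet's inequality used in [1], with $1$ in place of $1/3$ in the last term. For the main theorem we need only two particular choices of $\theta$.

COROLLARY 2.2. *Let $\varepsilon,\rho,m,x>0$ satisfy $\mathbb EZ\le\sqrt{\rho\varepsilon}$ and $v\le m\varepsilon$. Then $Z\le\varepsilon$ with probability at least $1-e^{-x}$, provided that*
$$\text{(i)}\ \ \varepsilon\ge3\rho+\frac{(5\delta+8m)x}n\qquad\text{or}\qquad\text{(ii)}\ \ \varepsilon\ge\frac{3\rho}2+\frac{(10\delta+6m)x}n .$$

PROOF. (i) Take $1/\theta=5\delta/2+4m$. Then $\kappa\le e^{2/5}<3/2$ and $\kappa\theta\le\theta/(1-\theta\delta)\le1/(4m)$. Since $\frac32\sqrt{\rho\varepsilon}\le\frac32\rho+\frac38\varepsilon$, the right-hand side of (2.1) is at most
$$\frac{3\varepsilon}8+\frac\varepsilon8+\Big(\frac{3\rho}2+\frac x{\theta n}\Big)\le\varepsilon .$$

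(ii) Take $1/\theta=5\delta+3m$ and $z=\theta\delta\le1/5$, so that $\kappa=e^z$ and $\theta m=(1-5z)/3$. Since $\kappa\sqrt{\rho\varepsilon}\le\frac34\rho+\frac13\kappa^2\varepsilon$, the right-hand side of (2.1) is at most
$$\frac\varepsilon2+\frac\varepsilon6\,e^z(2e^z+1-5z).$$
The function $2e^z-3e^{-z}$ equals its second derivative and is negative on $[0,1/5]$. It is therefore concave there, and lies below its tangent $5z-1$. Thus $2e^z+1-5z\le3e^{-z}$, and the display is at most $\varepsilon$. □

We also use the classical symmetrization bound
$$\mathbb EZ\le2\,\mathbb ER_n\mathcal G.\tag{2.4}$$
To see it, take an independent copy $(X_i')$ of the sample. By Jensen's inequality, $n\mathbb EZ\le\mathbb E\sup_g\sum_i(g(X_i)-g(X_i'))$. Multiplying the $i$th difference by $\sigma_i$ does not change the distribution, and splitting the supremum gives (2.4).

**3. Error bounds from local averages.** A function $\psi:[0,\infty)\to[0,\infty)$ is *sub-root* if $\psi$ is nondecreasing and $\psi(r)/\sqrt r$ is nonincreasing. If $r^*>0$ is its fixed point, then by definition
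$$\psi(r)\le\sqrt{rr^*}\qquad\text{for }r\ge r^*.$$
This is the only property of $\psi$ that we use.

3.1. *Results.* The following is Theorem 3.3 of [1], with the amendments discussed after it.

THEOREM 3.1. *Let the functions in $\mathcal F$ take values in $[a,b]$, where $a<b$. Suppose that a functional $T$ and a constant $B>0$ satisfy $\mathsf{Var}[f]\le T(f)\le BPf$ on $\mathcal F$. Let $\psi$ be sub-root with fixed point $r^*$, and let $K>1$ and $x>0$. Assume one of the following.*

1. *For all $r\ge r^*$, $\psi(r)\ge B\,\mathbb ER_n\{f\in\mathcal F:T(f)\le r\}$. Moreover, $x\ge1/16$ or $\inf_{\mathcal F}T=0$. In this case set $c_1=704$, $c_2=26$.*
2. *For $f\in\mathcal F$ and $\alpha\in[0,1]$, $T(\alpha f)\le\alpha^2T(f)$. For all $r\ge r^*$, $\psi(r)\ge B\,\mathbb ER_n\{f\in\mathrm{star}(\mathcal F,0):T(f)\le r\}$. In this case set $c_1=6$, $c_2=5$.*

*Put*
$$D=\frac{c_1K}Br^*+\frac{x(11(b-a)+c_2BK)}n .$$
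*Then each of the following holds with probability at least $1-e^{-x}$:*
$$\forall f\in\mathcal F\qquad Pf\le\frac K{K-1}P_nf+D,\tag{3.1}$$
$$\forall f\in\mathcal F\qquad P_nf\le\frac{K+1}KPf+D.\tag{3.2}$$
*There is one proviso, which concerns only (3.1) and only classes that take negative values. If $K<2$, the term $\frac K{K-1}P_nf$ is replaced by $\max\{P_nf,\frac K{K-1}P_nf\}$. If also $K<6/5$, then $c_2=6$ in part 2.*

The statement in [1] has neither this proviso nor the second sentence of part 1. That sentence matters only at confidence levels below $6.1\%$, and it holds for every $x$ when $0\in\mathcal F$, as for excess loss classes. The Appendix shows that the theorem becomes false if the maximum, the change of $c_2$ or the condition in part 1 is omitted. We do not claim that the thresholds $2$, $6/5$ and $1/16$ are optimal.

No novelty is claimed for the maximum, which is what the two cases in the proof of Lemma 3.8 of [1] actually give. We also note that the last step of the proof of part 2 in [1], followed literally, yields $c_1=7.04$ and $c_2=6.4$.

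3.2. *Proofs.* Write $\delta=b-a$. Let $\nu f$ denote either $Pf-P_nf$ or $P_nf-Pf$, with the same choice for all $f$.

PROOF OF THEOREM 3.1 FOR $K\ge2$. Set
$$\rho=\frac{48Kr^*}B+\frac{3BKx}{2n}\quad\text{in part 1},\qquad\rho=\frac{Kr^*}B\quad\text{in part 2},$$
and $\varepsilon=3\rho+(5\delta+2BK)x/n$. We show that with probability at least $1-e^{-x}$,
$$\forall f\in\mathcal F\qquad\nu f\le\frac{Pf}K+\varepsilon.\tag{3.3}$$
Since $K/(K-1)\le2$ and $2\varepsilon\le D$, this implies (3.1) and (3.2).

Let $s=BK\varepsilon$, so that $s\ge12r^*$. Using a weight of the kind found in [10], define
$$w_f=\frac s{s+T(f)},\qquad\mathcal G=\{w_ff:f\in\mathcal F\},\qquad Z=\sup_{f\in\mathcal F}w_f\,\nu f .$$
If $Z\le\varepsilon$, then $\nu f\le\varepsilon+T(f)/(BK)$ for every $f$, and (3.3) follows. Also $w_f\le1$ and $w_f^2T(f)\le s/4$, so the variances in $\mathcal G$ are at most $m\varepsilon$ with $m=BK/4$. By Corollary 2.2(i), it remains to check that $\mathbb EZ\le\sqrt{\rho\varepsilon}$.

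In part 2, $\mathcal G\subseteq\{f\in\mathrm{star}(\mathcal F,0):T(f)\le s/4\}$, and (2.4) gives
$$\mathbb EZ\le\frac{2\psi(s/4)}B\le\frac{\sqrt{sr^*}}B=\sqrt{\rho\varepsilon}.$$

In part 1, let $t_0=\inf_{\mathcal F}T$, and for $t>t_0$ let $S(t)=\sup\{\nu f:f\in\mathcal F,\ T(f)\le t\}$. Since $w_f=\int_{T(f)}^\infty s(s+t)^{-2}\,dt$,
$$Z\le\int_{t_0}^\infty S(t)_+\,\frac{s\,dt}{(s+t)^2}.$$
Any $f_0\in\mathcal F$ with $T(f_0)\le t$ satisfies $S(t)_+\le S(s+t)+(\nu f_0)_-$. Moreover, $\mathbb E(\nu f_0)_-=\frac12\mathbb E|\nu f_0|\le\frac12\sqrt{T(f_0)/n}$. Letting $T(f_0)$ tend to $t_0$ and using (2.4), we get
$$\mathbb ES(t)_+\le\frac{2\sqrt{(s+t)r^*}}B+\frac12\sqrt{\frac{t_0}n}.$$
Integration gives
$$\mathbb EZ\le\frac{4\sqrt{sr^*}}B+\frac{s\sqrt{t_0}}{2\sqrt n\,(s+t_0)} .$$
The last term vanishes if $t_0=0$ and never exceeds $\frac14\sqrt{s/n}$. By assumption it is therefore at most $\sqrt{sx/n}$. Now $(\alpha+\beta)^2\le3\alpha^2+\frac32\beta^2$ gives $\mathbb EZ\le\sqrt{\rho\varepsilon}$. □

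PROOF OF THEOREM 3.1 FOR $1<K<2$. Let $\varepsilon_2$ be the value of $\varepsilon$ at $K=2$. Then $\varepsilon_2\le D$ and $Pf\ge0$, so (3.3) at $K=2$ implies (3.2). For (3.1) it is enough to prove that, with the required probability,
$$\forall f\in\mathcal F\qquad Pf\le\max\{P_nf,2P_nf\}+D.\tag{3.4}$$
In part 1 this also follows from (3.3) at $K=2$, because $2\varepsilon_2=576r^*/B+(10\delta+26B)x/n\le D$.

In part 2 that argument would lose up to a factor 2, so we change the weight. Let $m=\min\{B,\delta\}$ if all functions in $\mathcal F$ are nonnegative, and $m=B$ otherwise. In both cases $\mathsf{Var}[f]\le mPf$ and
$$\eta:=\frac{6r^*}B+\frac{(10\delta+6m)x}n\le D .$$
Take $w_f=\sqrt{\eta/\max\{\eta,Pf\}}$ and $Z=\sup_fw_f(Pf-P_nf)$. Then $\mathsf{Var}[w_ff]\le m\eta$ and $T(w_ff)\le B\eta$. Hence $\mathbb EZ\le2\psi(B\eta)/B\le\sqrt{(4r^*/B)\eta}$. By Corollary 2.2(ii), $Z\le\eta$ with probability at least $1-e^{-x}$. On that event,
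$$Pf-P_nf\le\max\{\eta,\sqrt{\eta Pf}\}\le\max\Big\{\eta,\frac{\eta+Pf}2\Big\}$$
for every $f$, which gives (3.4). □

**4. Error bounds from the data.** We now derive Theorem 4.1 of [1]. The reduction to Theorem 3.1 follows the plan of that paper. Its second concentration tool, the inequality of Boucheron, Lugosi and Massart [2], is replaced by another supermartingale.

In this section only, we quote the contraction principle of Ledoux and Talagrand [7]: if $\phi$ is $L$-Lipschitz, then $\mathbb E_\sigma R_n\{\phi\circ h:h\in\mathcal H\}\le L\,\mathbb E_\sigma R_n\mathcal H$.

4.1. *Results.*

THEOREM 4.1. *Let the functions in $\mathcal F$ take values in $[a,b]=[-1,1]$ and satisfy $Pf^2\le BPf$. Fix $x>0$ and put $c_3=2\max\{10,B\}$. Let $\widehat\psi_n$ be a data-dependent sub-root function with fixed point $\hat r^*$ such that, for $r\ge\hat r^*$,*
$$\widehat\psi_n(r)\ge c_3\,\mathbb E_\sigma R_n\{f\in\mathrm{star}(\mathcal F,0):P_nf^2\le2r\}+\frac{(c_3+11)x}n .$$
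*Then each conclusion of part 2 of Theorem 3.1 holds with $\hat r^*$ in place of $r^*$, with probability at least $1-3e^{-x}$. For $K\ge2$, the term $11(b-a)$ in $D$ may be lowered to $11$, the value printed in [1].*

4.2. *Proofs.* For a lower tail, we shrink the unrevealed observations instead of dilating them.

LEMMA 4.2. *If the functions in $\mathcal H$ take values in $[-1,1]$, then $\mathbb ER_n\mathcal H\le2\,\mathbb E_\sigma R_n\mathcal H+2x/n$ with probability at least $1-e^{-x}$.*

PROOF. Let
$$N_k=\mathbb E\Big[\sup_h\Big(\sum_{i\le k}\sigma_ih(X_i)+\frac12\sum_{i>k}\sigma_ih(X_i)\Big)\,\Big|\,X_1,\dots,X_k\Big].$$
Fix $X_1,\dots,X_{k-1}$, and let $\Phi(t,y)$ be this expectation with the $k$th summand replaced by $t\sigma_kh(y)$. Then $N_k=\Phi(1,X_k)$ and $N_{k-1}=P\Phi(\frac12,\cdot)$.

As a function of $t$, $\Phi$ is convex, even and 1-Lipschitz, and its value $\Phi_0$ at $t=0$ does not depend on $y$. Hence $u=\Phi(1,\cdot)-\Phi_0$ lies in $[0,1]$, and $N_{k-1}\le\Phi_0+Pu/2$. Since $e^{-u}\le1-u/2$,
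$$\mathbb E[e^{-N_k}\mid X_1,\dots,X_{k-1}]\le e^{-\Phi_0-Pu/2}\le e^{-N_{k-1}} .$$
Thus $\mathbb Ee^{N_0-N_n}\le1$, and Markov's inequality gives the claim. □

PROOF OF THEOREM 4.1. Put $\tau=x/n$, $\mathcal H_r=\{f\in\mathrm{star}(\mathcal F,0):Pf^2\le r\}$ and $\varphi(r)=\mathbb ER_n\mathcal H_r$. For $r<r'$ we have $\sqrt{r/r'}\,\mathcal H_{r'}\subseteq\mathcal H_r\subseteq\mathcal H_{r'}$. So $\varphi$ is sub-root, and hence continuous on $(0,\infty)$. As $0\le\varphi\le1$, there is an $r_0>0$ with
$$r_0=\frac{c_3}2\varphi(r_0)+11\tau .$$

The functions $f^2$ with $f\in\mathcal H_{r_0}$ take values in $[0,1]$ and have variance at most $r_0$. By (2.4) and contraction, the expected supremum of $P_nf^2-Pf^2$ over them is at most $4\varphi(r_0)$. Theorem 2.1 with $\theta=2/5$ shows that, with probability at least $1-e^{-x}$,
$$\sup_{f\in\mathcal H_{r_0}}(P_nf^2-Pf^2)\le6\varphi(r_0)+\frac{3r_0}{10}+\frac{5\tau}2\le r_0 .$$
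Combining this with Lemma 4.2 for $\mathcal H_{r_0}$, we have with probability at least $1-2e^{-x}$
$$r_0\le c_3\,\mathbb E_\sigma R_n\{f\in\mathrm{star}(\mathcal F,0):P_nf^2\le2r_0\}+(c_3+11)\tau .$$
On this event $r_0\le\hat r^*$, since otherwise $r_0\le\widehat\psi_n(r_0)\le\sqrt{r_0\hat r^*}<r_0$.

Now let $r^*=r_0-10\tau>0$. For $r\ge r^*$ we have $B\varphi(r)\le\sqrt{r/r^*}\,B\varphi(r_0)\le\sqrt{rr^*}$. So part 2 of Theorem 3.1 applies with $T(f)=Pf^2$ and $\psi(r)=\sqrt{rr^*}$, and a union bound proves the first claim. For $K\ge2$, (3.3) gives a remainder of at most
$$2\varepsilon=\frac{6Kr^*}B+(20+4BK)\tau\le\frac{6K\hat r^*}B+(11+5BK)\tau ,$$
where we used $r^*\le\hat r^*-10\tau$ and $60/B+B\ge9$. □

## APPENDIX

The examples below justify the amendments in Theorem 3.1. They are not used in the proofs.

**A.1. The maximum.** Let $\mathcal F$ consist of the single function $f=\frac12+\xi$, where $\xi$ is a uniform sign. Take $T=\mathsf{Var}$, $B=2$, any admissible $\psi$, and $x>n\log2$. The event $P_nf=-\frac12$ has probability $2^{-n}>e^{-x}$. On this event the right-hand side of (3.1), without the maximum, tends to $-\infty$ as $K\downarrow1$. So no choice of $c_1$ and $c_2$ makes that form true for all $K>1$.

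**A.2. The constant $c_2$.** Let $X=(Y,\xi)$, with $Y$ uniform on $[0,1]$ and $\xi$ an independent uniform sign. Fix $t>0$ and put $\mu=3t/\sqrt n$. For finite $A\subset[0,1]$, let
$$f_A=\mu+\xi-\frac{2t}{\sqrt n}\mathbf 1_A(Y).$$
These functions have mean $\mu$ and variance 1, so we take $T=\mathsf{Var}$ and $B=1/\mu$. Almost surely,
$$\sup_AR_nf_A=R_n(\mu+\xi)+\frac{2t}{n^{3/2}}\,\#\{i:\sigma_i=-1\}.$$
When $\mu\le1$, the positive part of this has expectation at most $(t+2)/\sqrt n$. Hence part 2 applies with $\psi(r)=B(t+2)\sqrt{r/n}$.

Take $c_1=6$, $c_2=5$ and $x=0.55t^2$. Letting $n\to\infty$ and then $t\to\infty$ gives $D/\mu\to35K/36$. On the other hand, $\min_AP_nf_A=t/\sqrt n+P_n\xi$. The probability that this is nonpositive tends to the standard normal tail at $t$, which exceeds $e^{-x}$ for large $t$. So for $K<36/35$, inequality (3.1) with $c_2=5$ fails even with the maximum.

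**A.3. Small $x$ in part 1.** Let $u=10^{-4}$, $n=u^{-2}$, $B=1/u$, $K=2$ and $T(f)=BPf$. Let $A$ have probability $p=u/n$, and let $\mathcal F$ consist of
$$f_0=(1+u)p-\mathbf 1_A,\qquad f_1=\frac1n+\mathbf 1_A .$$
Both variances are at most $p$, while $T(f_0)=p$ and $T(f_1)\ge p/u^2$. We have $\mathbb ER_n\{f_0\}=0$ and
$$\mathbb ER_n\mathcal F=\tfrac12\mathbb E|R_n(f_1-f_0)|\le\tfrac12n^{-3/2}+p\le2p .$$
So $\psi(r)=2\sqrt{pr}$ satisfies the Rademacher condition of part 1, with $r^*=4p$. For small enough $x$ this gives $D<0.6p$.

If the sample misses $A$, then $P_nf_0-\frac32Pf_0=(1-u/2)p>D$. Otherwise $P_nf_1-\frac32Pf_1\ge(1-3u)/(2n)>D$. Thus (3.2) fails with probability one.
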